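\documentclass[a4paper,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfera}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Unique continuation from rough cracks and boundaries]{Unique continuation from rough cracks and boundaries under a one-point condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong unique continuation and asymptotic expansions for solutions of $-\Delta u=fu$ at a point of a Dirichlet crack or boundary with no smoothness. We only assume that the crack lies within distance $|x|^2\ell(|x|)$ of a half-hyperplane or a hyperplane, and has uniformly positive capacity at that scale. Here $\ell$ is slowly varying and $\int_0 dr/(r\ell(r))=\infty$. For boundaries of open sets we show that this integral condition is also necessary. In particular, an interior and an exterior ball at a single point imply strong unique continuation from that point, while pointwise $C^{1,\alpha}$ flatness with $\alpha<1$ does not.
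\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper studies the vanishing order at the origin of solutions to
\begin{equation}\label{pb}
\left\{\begin{aligned}
-\Delta u&=fu&&\text{in }B_{\hat R}\setminus\Gamma,\\
u&=0&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
where $B_{\hat R}\subset\R^{N+1}$, $N\ge2$, and $\Gamma\ni0$ is a closed set which may be thick, branched, disconnected or fractal.

The \emph{strong unique continuation property} says that a non-trivial solution cannot vanish to infinite order. At interior points it follows from weighted inequalities \cite{Carleman,Aronszajn,JK} or from the monotonicity of Almgren's frequency \cite{GL}. At Dirichlet boundary points it holds for convex domains \cite{AEK}, for Dini domains \cite{AE,KN} and for regular perturbations of cones \cite{FF}. For $C^1$ domains, Jeznach and Tolsa \cite{JT} show that the boundary points of infinite order, if there are any, have codimension at least two in space. A related conjecture, going back to Lin \cite{Lin}, concerns a non-trivial harmonic function vanishing on an open piece of a Lipschitz boundary. It states that the normal derivative is non-zero almost everywhere on that piece. Tolsa \cite{Tolsa} proved it for small Lipschitz constants.

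De Luca and Felli \cite{DF} began the study of unique continuation from the edge of a crack, in order to reach boundary points far from the Dini class. They considered a flat crack with a $C^2$ edge and star-shaped complement, and showed that solutions vanish to a finite order $k/2$. Star-shapedness was removed by De Luca \cite{DL}. See \cite{FS} for Neumann cracks and \cite{DFV} for fractional equations.

All these results control the normal vector in a whole neighbourhood of the point. Kriventsov and Li \cite{KL} considered instead a condition at one point: the boundary lies within distance $O(|x|^{1+\alpha})$ of a cone. They proved that a harmonic function then either has a homogeneous leading term or vanishes to infinite order. They also observed that no known criterion excludes the second case, even when the cone is a half-space. We determine how much flatness at one point is needed to exclude it, and we prove that the same amount suffices at the edge of a crack.

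The difficulty is that a rough set admits neither a Pohozaev identity nor a straightening map. Our starting point is that roughness much smaller than the wavelength of a solution has little effect on it, a principle familiar from regularity theory over bumpy boundaries \cite{KP}. We turn it into a Carleman inequality with parameter $\tau$, valid wherever the relative thickness of the crack is a small multiple of $1/\tau$. As this region shrinks when $\tau\to\infty$, the inequality does not directly give unique continuation. It does upgrade vanishing of infinite order to an exponential rate of decay, and a quasianalyticity argument then applies.

We now state our assumptions. We write $x=(x',x_N,x_{N+1})$ and let $\Gamma_0$ be one of the two model sets
\[
\text{(E)}\quad\Gamma_0=\{x_{N+1}=0,\ x_N\ge0\},\qquad\qquad
\text{(P)}\quad\Gamma_0=\{x_{N+1}=0\}.
\]
The thickness of the crack is measured by
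\begin{equation}\label{ell}
h(r)=r^2\ell(r),\qquad \ell\in C^1((0,\hat R]),\quad \ell\ge1,\quad \ell'\le0,\quad \lim_{r\to0^+}\frac{r\ell'(r)}{\ell(r)}=0.
\end{equation}
We assume that, for some $c_0>0$,
\begin{align}
&\dist(x,\Gamma_0)\le h(|x|)&&\text{for all }x\in\Gamma\cap B_{\hat R},\label{G1}\\
&\capa\big(\Gamma\cap \overline{B}(z,2h(|z|))\big)\ge c_0\,h(|z|)^{N-1}&&\text{for all small }z\in\Gamma_0\setminus\{0\},\label{G2}
\end{align}
where $\capa$ is the Newtonian capacity. The potential is measurable and satisfies
\begin{equation}\label{f}
|f(x)|\le M|x|^{-2}\quad\text{for some }M>0.
\end{equation}
Let $H^1_\Gamma$ be the closure in $H^1(B_{\hat R})$ of the smooth functions vanishing near $\Gamma$. A weak solution to \eqref{pb} is a function $u\in H^1_\Gamma$ which solves the equation in the sense of distributions in $B_{\hat R}\setminus\Gamma$. It \emph{vanishes to infinite order} if $\|u\|_{L^2(B_r)}=O(r^m)$ for every $m$.

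The set $\Gamma$ may enclose thin cusps, in which non-trivial solutions do vanish to infinite order. We therefore let $e=(0,\dots,0,1)$ and denote by $\Omega_\pm$ the component of $B_{\hat R}\setminus\Gamma$ containing $\pm se$ for small $s>0$. In case (E) we have $\Omega_+=\Omega_-$.

\begin{thm}\label{t:sucp}
Assume \eqref{ell}--\eqref{f} and
\begin{equation}\label{DC}
\int_0^{\hat R}\frac{dr}{r\,\ell(r)}=\infty .
\end{equation}
If a weak solution $u$ to \eqref{pb} vanishes to infinite order at $0$, then $u\equiv0$ in $\Omega_+\cup\Omega_-$.
\end{thm}

The admissible vanishing orders come from the Dirichlet eigenvalues of $-\Delta_{\sfera^N}$ on $\sfera^N\setminus\Gamma_0$. These are $\mu_k=k(k+2N-2)/4$, where $k\ge1$ is an integer, even in case (P).

\begin{thm}\label{t:asym}
Assume \eqref{ell}--\eqref{DC} and $\int_0^{\hat R}\xi_f(r)\,dr/r<\infty$, where $\xi_f(r)=\sup_{B_r}|x|^2|f|$. Let $u$ be a weak solution to \eqref{pb} with $u\not\equiv0$ in $\Omega_+\cup\Omega_-$. Then there are $k\ge1$ and an eigenfunction $\psi\not\equiv0$ associated with $\mu_k$ such that
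\[
\lambda^{-k/2}u(\lambda x)\to|x|^{k/2}\psi(x/|x|)\quad\text{in $H^1(B_1)$ as }\lambda\to0^+ .
\]
\end{thm}

For the cracks $\{x_{N+1}=0,\ x_N\ge g(x')\}$ of \cite{DF,DL}, our assumptions hold as soon as $g$ is continuous and $g(x')=O(|x'|^2\log(1/|x'|))$.

Next, let $\Omega$ be any open set such that
\begin{equation}\label{Om}
B_{\hat R}\cap\{x_{N+1}>h(|x|)\}\subset B_{\hat R}\cap\Omega\subset\{x_{N+1}>-h(|x|)\}.
\end{equation}
A solution in $\Omega\cap B_{\hat R}$ with zero Dirichlet data on $\partial\Omega\cap B_{\hat R}$, extended by zero, solves \eqref{pb} with $\Gamma=\{|x_{N+1}|\le2h(|x|)\}\setminus\Omega$. This set satisfies \eqref{G1}--\eqref{G2} in case (P), with $2\ell$ in place of $\ell$. Hence both theorems hold for $\Omega$. They cover harmonic functions vanishing continuously on $\partial\Omega\cap B_{\hat R}$, since these are weak solutions in smaller balls. In this setting \eqref{DC} is also necessary.

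\begin{thm}\label{t:sharp}
Let $\ell$ satisfy \eqref{ell} but not \eqref{DC}. Then, for $\hat R$ small, there are a domain $\Omega\subset B_{\hat R}$ satisfying \eqref{Om} and a harmonic function $u\not\equiv0$ in $\Omega$, vanishing continuously on $\partial\Omega\cap B_{\hat R}$, such that
\[
|u(x)|\le C\exp\Big(-\frac{c}{|x|\,\ell(|x|)}\Big)\quad\text{for some }C,c>0 .
\]
\end{thm}

Thus strong unique continuation holds in every domain satisfying \eqref{Om} if and only if \eqref{DC} holds. It holds if there are an interior and an exterior ball at $0$, and also for $h(r)=r^2\log(1/r)$. It can fail for $h(r)=r^2\log^{1+\eps}(1/r)$. In particular the infinite order alternative of \cite{KL} does occur for every $\alpha<1$.

Theorem \ref{t:asym} has the following consequence for Lin's problem.

\begin{cor}\label{c:lin}
Let $u\not\equiv0$ be harmonic in an arbitrary domain $\Omega\subset\R^{N+1}$ and vanish continuously on a relatively open set $V\subset\partial\Omega$. The points of $V$ at which $\Omega$ has an interior and an exterior ball and $\partial_\nu u=0$ form a countably $(N-1)$-rectifiable set.
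\end{cor}

Hence Lin's conjecture holds, whatever the Lipschitz constant, for graphs having a second order Taylor expansion at almost every point. By \cite{CZ} these include the Lipschitz graphs of class $W^{2,p}$ with $p>N/2$.

We do not prove that \eqref{DC} is necessary in case (E), and we do not treat the second, form-bounded, class of potentials in \cite{DF}. The domain in Theorem \ref{t:sharp} is not bounded by a graph, so it does not settle the question for $C^1$ domains.

The paper is organized as follows. Section \ref{s:res} contains a resolvent estimate for the model sets, from which the Carleman inequality is derived in Section \ref{s:carl}. Theorem \ref{t:sucp} is proved in Section \ref{s:uc}, Theorem \ref{t:asym} and Corollary \ref{c:lin} in Section \ref{s:blow}, and Theorem \ref{t:sharp} in Section \ref{s:sharp}. A one-dimensional estimate is postponed to the appendix.

\medskip
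\noindent\textbf{Notation.}
\begin{itemize}
\item[-] $B(z,r)$ is the open ball in $\R^{N+1}$, $B_r=B(0,r)$, and $\langle s\rangle=(1+s^2)^{1/2}$.
\item[-] $(x_N,x_{N+1})=\rho(\cos\varphi,\sin\varphi)$, with $0\le\varphi\le2\pi$.
\item[-] $D=\rho\sin(\varphi/2)$ in case (E) and $D=|x_{N+1}|$ in case (P). In both cases $|\nabla D|\le1$ and $\frac12\dist(\cdot,\Gamma_0)\le D\le\dist(\cdot,\Gamma_0)$.
\item[-] $\|\cdot\|$ is an $L^2$ norm or an operator norm on $L^2$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constants never depend on $\tau$ or $\sigma$.
\end{itemize}

\section{A resolvent estimate on the slit sphere}\label{s:res}

In this section $\nabla$, $\Delta$ and $\Hess$ refer to $\sfera^N$. Let $L=-\Delta+(N-1)^2/4$, with Dirichlet conditions on $\Gamma_0$. In case (E), consider the functions
\begin{equation}\label{eig}
\rho^{j/2}\sin(j\varphi/2)\,Q(x'),\qquad j\ge1,\quad Q\text{ a polynomial}.
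\end{equation}
They span a dense subspace, on which $L$ is triangular with diagonal entries $(j/2+\deg Q+(N-1)/2)^2$. So the eigenfunctions are finite sums of such functions. In case (P) they are, on each hemisphere, spherical harmonics odd in $x_{N+1}$. In both cases the spectrum of $\sqrt L$ lies in $\frac12\Z$.

We fix $\tau\in\frac14+\frac12\Z$ with $\tau>2$, and $\sigma\in\R$, and we set
\[
\zeta=\tau+i\sigma,\qquad \mathcal R=(L-\zeta^2)^{-1},\qquad W=(1+\tau D)^{-2}.
\]
The weight $W$ localizes to one wavelength around $\Gamma_0$. For functions vanishing on $\Gamma_0$, Hardy's inequality in one variable gives
\begin{equation}\label{hc}
\int_0^{2\pi}\frac{|z|^2}{D^2}\,d\varphi\lesssim\int_0^{2\pi}\frac{|\partial_\varphi z|^2}{\rho^2}\,d\varphi .
\end{equation}
Let $z=\mathcal Rg$, and let $w>0$ be a weight with $|\nabla w|\lesssim\tau w$. Testing the equation with $w^2\bar z$ and using $\operatorname{Re}\zeta^2\le\tau^2$ and \eqref{hc}, we get
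\begin{equation}\label{cacc}
\|w\nabla z\|+\|wz/D\|\lesssim\tau\|wz\|+\tau^{-1}\|wg\| .
\end{equation}

\begin{prop}\label{p:res}
We have
\[
\|\mathcal R\|\lesssim\tau^{-1},\qquad \|\mathcal RW\|+\|W\mathcal R\|\lesssim\tau^{-3/2},\qquad \|W\mathcal RW\|\lesssim\tau^{-2}.
\]
\end{prop}

To reach \eqref{DC} we need the last bound without any logarithmic loss. We use multipliers of Morawetz type, as in \cite{PV}.

\begin{proof}
\emph{Step 1: reductions.} The first bound holds because $|\lambda^2-\zeta^2|\ge\tau/4$ for $0\le\lambda\in\frac12\Z$. If $|\sigma|\ge\tau$, then $\|\mathcal R\|\le(2\tau|\sigma|)^{-1}$ and all the bounds follow. If $|\sigma|\le1$, let $\mathcal R_1$ correspond to $\zeta_1=\tau+i$. Then $|\lambda^2-\zeta^2|\asymp|\lambda^2-\zeta_1^2|$ on the spectrum, so $\|\mathcal RW\|\asymp\|\mathcal R_1W\|$. Moreover $\mathcal R=\mathcal R_1+(\zeta^2-\zeta_1^2)\mathcal R\mathcal R_1$. By duality it is therefore enough to estimate $\mathcal RW$ and $W\mathcal RW$ for $1\le|\sigma|\le\tau$.

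By density, let $z$ be a finite sum of eigenfunctions. Put
\[
g=(L-\zeta^2)z,\qquad X=\|W^{-1}g\|,\qquad Y=\|Wz\|,\qquad \mathcal E=\tau XY+\tau^{-1}X^2 .
\]
The imaginary and real parts of $\int g\bar z$ give $2\tau|\sigma|\|z\|^2\le XY$ and $\|\nabla z\|^2\le\tau^2\|z\|^2+XY$. Hence
\begin{equation}\label{glob}
\|\nabla z\|^2+\tau^2\|z\|^2+\tau|\sigma|\,\|z\|\|\nabla z\|\lesssim\mathcal E .
\end{equation}
We shall prove $\tau^3Y^2\lesssim\mathcal E$. This gives $Y\lesssim\tau^{-2}X$, and then $\|z\|\lesssim\tau^{-3/2}X$, as required.

\emph{Step 2: the multiplier inequality.} Let $a$ be real and smooth up to each face of $\Gamma_0$, with $|\nabla a|\lesssim1$, $|\Delta a|\lesssim\tau$ and zero normal derivative on the faces. In case (E) let $a$ also be smooth near the edge $\{\rho=0\}$, with $\nabla a=0$ on it. Set $\mathcal Mz=\nabla a\cdot\nabla z+\frac12z\Delta a$. Integration by parts gives
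\[
-\operatorname{Re}\int\Delta z\,\overline{\mathcal Mz}=\int\Hess a(\nabla z,\nabla\bar z)-\frac14\int|z|^2\Delta^2a .
\]
The edge does not contribute, since $z=O(\rho^{1/2})$ and $\nabla z=O(\rho^{-1/2})$. By \eqref{cacc}, $|\int g\overline{\mathcal Mz}|\lesssim\mathcal E$. The number $\int z\overline{\mathcal Mz}$ is purely imaginary and $O(\|z\|\|\nabla z\|)$. So \eqref{glob} yields
\begin{equation}\label{mor}
\int\Hess a(\nabla z,\nabla\bar z)-\frac14\int|z|^2\Delta^2a\le C\mathcal E .
\end{equation}

\emph{Step 3: the edge.} In case (E) we claim that
\begin{equation}\label{edge}
J:=\tau^3\int\langle\tau\rho\rangle^{-3}|z|^2\lesssim\mathcal E .
\end{equation}
On functions of $(x_N,x_{N+1})$ we have $\Delta=\Delta_{\R^2}-(\rho\partial_\rho)^2-(N-1)\rho\partial_\rho$. The spherical Hessian of such a function $a$ is the Euclidean one minus $\rho\partial_\rho a$ times the metric. For $a=\tau^{-1}\langle\tau\rho\rangle$ this gives
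\begin{gather*}
\Hess a(\nabla z,\nabla\bar z)\ge\tau^3\langle\tau\rho\rangle^{-3}|\partial_\varphi z|^2-|\nabla z|^2,\\
\Delta^2a=\tau^3\big(\langle\tau\rho\rangle^{-3}+6\langle\tau\rho\rangle^{-5}-15\langle\tau\rho\rangle^{-7}\big)+O(\tau)\le\tfrac85\tau^3\langle\tau\rho\rangle^{-3}+C\tau .
\end{gather*}
Let $z_1$ and $g_1$ be the components of $z$ and $g$ along $\sin(\varphi/2)$. Since $\int|\partial_\varphi z|^2d\varphi\ge\int(|z|^2-|z_1|^2)\,d\varphi$, \eqref{mor} and \eqref{glob} imply
\[
\tfrac35J\le C\mathcal E+\tau\|z_1/\rho\|^2 .
\]
By Lemma \ref{l:ode}, $\|z_1/\rho\|\lesssim\|\rho g_1\|$. As $\int W^2\sin^2(\varphi/2)\,d\varphi\lesssim(\tau\rho)^{-2}$, the Cauchy--Schwarz inequality in $\varphi$ gives $\|\rho g_1\|\lesssim\tau^{-1}X$. This proves \eqref{edge}.

\emph{Step 4: the faces.} In case (P), read $\rho\equiv1$ in this step; \eqref{edge} then follows from \eqref{glob}. In both cases
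\[
\Hess D\ge-D,\qquad |\nabla D|^2\ge\tfrac14-D^2,\qquad |\nabla^jD|\lesssim\rho^{1-j}\quad(1\le j\le4).
\]
Let $\eta$ be a smooth function of $\tau\rho$ with values in $[0,1]$, equal to $0$ for $\tau\rho\le1$ and to $1$ for $\tau\rho\ge2$. Set
\[
a=\eta\Big(D-\frac{\log(1+\tau D)}\tau\Big),\qquad b=\frac{\tau}{1+\tau D},\qquad
m=1_{\{\tau\rho\ge1\}}\Big(\frac{b^3}{\tau\rho}+\frac{b^2}{\tau\rho^2}+\frac1{\rho^3}\Big).
\]
Then $\nabla b=-b^2\nabla D$ and $b^4=\tau^4W^2$. The chain rule gives
\begin{gather*}
\Hess a(\nabla z,\nabla\bar z)\ge\eta\tau^{-1}b^2|\nabla D\cdot\nabla z|^2-\big(1+C\tau1_{\{\tau\rho\le2\}}\big)|\nabla z|^2,\\
\Delta^2a=6\eta\tau^3W^2|\nabla D|^4+O(m).
\end{gather*}
We expand $0\le\int\eta b^2\big|\nabla D\cdot\nabla z-\frac32b|\nabla D|^2z\big|^2$ and integrate the mixed term by parts, using $z=0$ on $\Gamma_0$. We obtain
\[
\int\eta\tau^{-1}b^2|\nabla D\cdot\nabla z|^2\ge\int\Big(\frac94\eta\tau^3W^2|\nabla D|^4-Cm\Big)|z|^2 .
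\]
Since $\frac94>\frac64$, it follows from \eqref{mor} that
\[
\tau^3\int\eta W^2|\nabla D|^4|z|^2\lesssim\mathcal E+\int m|z|^2+\tau\int_{\{\tau\rho\le2\}}|\nabla z|^2 .
\]
The last term is $O(J+\tau^{-1}X^2)$, by \eqref{cacc} with $w=\langle\tau\rho\rangle^{-3/2}$. Young's inequality gives $m\le\eps\tau^3W^2+C_\eps\tau^3\langle\tau\rho\rangle^{-3}$. Finally, $\eta|\nabla D|^4\gtrsim1$ except where $\tau\rho\le2$ or $D\ge\frac14$, and these two regions contribute $O(J+\|z\|^2)$ to $\tau^3Y^2$. Taking $\eps$ small we conclude that $\tau^3Y^2\lesssim\mathcal E$.
\end{proof}

\section{The Carleman inequality}\label{s:carl}

We fix $r_0>0$ so small that $h'$ is small and $h(r)/r$ is increasing on $(0,2r_0)$. Assumption \eqref{G2} is used only through the following Hardy inequality.

\begin{lem}\label{l:hardy}
If $v\in H^1_\Gamma$ is supported in $B_{r_0}$, then
\[
\int\frac{v^2}{(D+h(|x|))^2}\,dx\lesssim\int|\nabla v|^2\,dx .
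\]
\end{lem}

\begin{proof}
If $v$ vanishes near a compact subset $K$ of a ball $B$ of radius $s$, then $\capa(K)\int_Bv^2\lesssim s^{N+1}\int_B|\nabla v|^2$; see \cite[\S14.1]{Mazya}. We cover $\{0<|x|<r_0,\ D\le2h(|x|)\}$ by balls $B(z,10h(|z|))$, $z\in\Gamma_0$, with bounded overlap. By \eqref{G2},
\[
\int_{\{D\le2h\}}\frac{v^2}{h^2}\lesssim\int|\nabla v|^2 .
\]
For the region $\{D>2h\}$, apply \eqref{hc} to $v\min\{1,(D/h-1)_+\}$. As $h(|x|)$ does not depend on $\varphi$, the cut-off only produces the term just estimated.
\end{proof}

\begin{prop}\label{p:carl}
There is $\delta>0$ with the following property. Let $2<\tau\in\frac14+\frac12\Z$ and $r\le r_0$ satisfy $\tau h(r)/r\le\delta^2$. Let $v\in H^1_\Gamma$ have compact support in $B_r$, with $|x|^{-m}(|v|+|\nabla v|)\in L^2$ for all $m$, and let $-\Delta v=F$ in $B_r\setminus\Gamma$. Then
\[
\tau\big\||x|^{-\tau-1}v\big\|\lesssim\big\||x|^{1-\tau}F\big\| .
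\]
\end{prop}

\begin{proof}
Write $x=e^{-t}\theta$ and set $w=|x|^{\frac{N-1}2-\tau}v$ and $g=|x|^{\frac{N+3}2-\tau}F$. We take norms in $L^2(\R\times\sfera^N)$, regard $D$ and $W$ as functions of $\theta$, and write $\nabla=\nabla_\theta$. We must show that $\tau\|w\|\lesssim\|g\|$. The equation reads
\[
\mathfrak a(w,z):=\int(w_t-\tau w)(z_t+\tau z)+\nabla w\cdot\nabla z+\tfrac{(N-1)^2}4wz=\int gz
\]
for test functions $z\in H^1$ vanishing near $\Gamma\cap B_r$, and for their limits.

Let $Q=\|Ww\|+\tau^{-2}\|g\|$. Testing with $W^2w$ gives $\|Ww_t\|+\|W\nabla w\|\lesssim\tau Q$. Since $h(|x|)/|x|\le\delta^2/\tau$ in $B_r$, Lemma \ref{l:hardy} applied to $|x|^{-\frac{N-1}2}Ww$ gives
\begin{equation}\label{hw}
\Big\|\frac{Ww}{D+\delta^2/\tau}\Big\|\lesssim\tau Q .
\end{equation}
The constants in this proof do not depend on $\delta\in(0,\frac12)$.

Let $\chi(\theta)$ equal $0$ for $D\le2\delta^2/\tau$ and $1$ for $D\ge2\delta/\tau$, and be affine in $\log D$ in between. Then $|\nabla\chi|\le\eps/D$ with $\eps=1/\log(1/\delta)$, and $W\asymp1$ where $\chi\ne1$. By \eqref{G1}, $\chi$ vanishes near $\Gamma\cap B_r$ as well as near $\Gamma_0$. By \eqref{hw},
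\begin{equation}\label{in}
\|(1-\chi)w\|\lesssim\delta Q .
\end{equation}

Given $\psi\in L^2$, define $z$ through its Fourier transform in $t$ by $\hat z(\sigma)=\mathcal R\hat\psi(\sigma)$. Then $z\in H^1$ solves the adjoint problem for the model set $\Gamma_0$. Therefore
\[
\int\chi w\psi=\mathfrak a(\chi w,z)=\mathfrak a(w,\chi z)+\int\nabla\chi\cdot(w\nabla z-z\nabla w).
\]
We have $\mathfrak a(w,\chi z)=\int g\chi z$. From \eqref{hw} and \eqref{cacc} we obtain
\begin{equation}\label{dual}
\Big|\int\chi w\psi\Big|\lesssim\|g\|\|z\|+\eps Q\big(\tau^2\|Wz\|+\|\psi\|\big).
\end{equation}

First take $\psi=W\psi_0$ with $\|\psi_0\|=1$. Proposition \ref{p:res} gives $\|z\|\lesssim\tau^{-3/2}$ and $\|Wz\|\lesssim\tau^{-2}$. Then \eqref{in} and \eqref{dual} yield $Q\lesssim\tau^{-3/2}\|g\|+(\eps+\delta)Q$. We fix $\delta$ so small that $Q\lesssim\tau^{-3/2}\|g\|$.

Now take any $\psi$ with $\|\psi\|=1$. Then $\|z\|\lesssim\tau^{-1}$ and $\|Wz\|\lesssim\tau^{-3/2}$. Hence $\|w\|\lesssim\tau^{-1}\|g\|+\tau^{1/2}Q\lesssim\tau^{-1}\|g\|$.
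\end{proof}

The next result does not require \eqref{DC}. Its rate is the one attained in Theorem \ref{t:sharp}.

\begin{cor}\label{c:decay}
Assume \eqref{ell}--\eqref{f}. If a weak solution $u$ to \eqref{pb} vanishes to infinite order, then $\|u\|_{L^2(B_s)}\lesssim\exp(-c/(s\ell(s)))$ for some $c>0$ and all small $s$.
\end{cor}

\begin{proof}
By Caccioppoli's inequality on annuli, $\nabla u$ also vanishes to infinite order. Let $r=4s$ and let $\tau$ be the largest value allowed in Proposition \ref{p:carl}, so that $\tau\gtrsim1/(s\ell(s))$. Apply the proposition to $\vartheta u$, where $\vartheta\in C_c^\infty(B_r)$ is a standard cut-off equal to $1$ on $B_{2s}$. For $s$ small, the term $\vartheta fu$ is absorbed by \eqref{f}. Hence
\[
s^{-\tau-1}\|u\|_{L^2(B_s)}\lesssim(2s)^{-\tau-1}\|u\|_{H^1(B_{\hat R})} .\qedhere
\]
\end{proof}

\section{Unique continuation}\label{s:uc}

We move the origin to infinity by an inversion, and write points in the new variables as $X=(x,y)\in\R^N\times\R$. For $R_0$ large set
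\[
H(R)=\ell\big(1/\max\{R,R_0\}\big),\qquad \omega(R)=R/H(R).
\]
By \eqref{ell}, $H(R)=O(R^\eps)$ at infinity for every $\eps>0$, and
\begin{equation}\label{om}
\omega(R)/R\ \text{ is non-increasing},\qquad \omega(R)/R^{9/10}\ \text{ is non-decreasing}.
\end{equation}
In particular $\omega$ is subadditive. Given $\Lambda>0$, define $s_j$ by $\Lambda\omega(s_j)=j$ for $j\ge1$. The counting function of this sequence is $\lfloor\Lambda\omega\rfloor$. Hence
\begin{gather}
\sum_j\frac1{s_j}=\int_0^\infty\frac{\lfloor\Lambda\omega(s)\rfloor}{s^2}\,ds\quad\text{is infinite if and only if \eqref{DC} holds},\label{sj}\\
\frac12\sum_j\log\Big(1+\frac{R^2}{s_j^2}\Big)=\int_0^\infty\frac{\lfloor\Lambda\omega(s)\rfloor R^2}{s(s^2+R^2)}\,ds\le3\Lambda\omega(R).\label{prod}
\end{gather}

Our weights imitate the canonical products used in the theory of quasianalytic classes; see \cite{Koosis}. The proof of the next lemma is the usual commutator argument \cite[Chapter 28]{Hormander}.

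\begin{lem}\label{l:pl}
There are $R_1$ and $C$, depending only on $N$, with the following property. For any $a_1,\dots,a_n>0$, let
\[
\phi(X)=|X|^{1/2}+\sum_{j=1}^n\log\frac{|X+a_je|}{a_j} .
\]
Then every $V\in H^2$ with compact support in $\{y>0,\ |X|>R_1\}$ satisfies
\[
\int|X|^{-5/2}e^{2\phi}V^2\le C\int e^{2\phi}|\Delta V|^2 .
\]
\end{lem}

\begin{proof}
Let $p=|\nabla\phi|$, $\nu=\nabla\phi/p$ and $\mathcal Q=\Hess\phi$. For $y>0$, the gradients of the summands lie in one planar quadrant, and $|X+a_je|\ge|X|$. Hence
\[
p\gtrsim|X|^{-1/2}+\sum_j|X+a_je|^{-1},\qquad|\nabla^k\phi|\lesssim p|X|^{1-k}\quad(1\le k\le4).
\]
The trace of $\Hess\log|X+ae|$ on any two-dimensional plane is non-negative. That of $\Hess|X|^{1/2}$ is at least $2\kappa$, where $\kappa=\frac18|X|^{-3/2}$. Put $\mu=\kappa-\mathcal Q(\nu,\nu)$. Then $\mathcal Q\ge\mu+\kappa$ on $\nu^\perp$, and $|\mu|+|X||\nabla\mu|\lesssim p/|X|$. For $w=e^\phi V$ it follows that
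\[
\mathcal Q(\nabla w,\nabla w)+\mathcal Q(\nabla\phi,\nabla\phi)w^2\ge\kappa(|\nabla w|^2+p^2w^2)+\mu(|\nabla w|^2-p^2w^2)-\frac{Cp}{|X|}|\partial_\nu w||\nabla w| .
\]
Write $e^\phi\Delta V=\mathcal Sw+\mathcal Aw$, with $\mathcal S=\Delta+p^2$ and $\mathcal A=-2\nabla\phi\cdot\nabla-\Delta\phi$. We have $p|\partial_\nu w|\le|\mathcal Aw|+Cp|w|/|X|$, and integration by parts gives
\begin{gather*}
2\int\mathcal Sw\,\mathcal Aw=\int4\mathcal Q(\nabla w,\nabla w)+4\mathcal Q(\nabla\phi,\nabla\phi)w^2-w^2\Delta^2\phi,\\
\int\mu(|\nabla w|^2-p^2w^2)=-\int\mu w\,\mathcal Sw-\int w\nabla\mu\cdot\nabla w .
\end{gather*}
We absorb the terms containing $\mathcal Sw$ and $\mathcal Aw$ by Young's inequality and find
\[
\|\mathcal Sw+\mathcal Aw\|^2\ge\int\big(4\kappa-C|X|^{-2}\big)(|\nabla w|^2+p^2w^2).
\]
Since $\kappa p^2\gtrsim|X|^{-5/2}$, the lemma follows for $R_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sucp}]
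Let $U(X)=|X|^{1-N}u(X/|X|^2)$. Near infinity the image of $\Gamma$ lies in $\{|y|\le H(|X|)\}$, and off this set $|\Delta U|\le M|X|^{-2}|U|$. Fix $\eps\in(0,\frac1{10})$. After enlarging $R_1$, Corollary \ref{c:decay} and interior estimates give
\begin{equation}\label{Udec}
|U|+|\nabla U|\lesssim e^{-c\omega(|X|)}\quad\text{in }\{y\ge|X|^\eps+R_1\}.
\end{equation}
Let $\vartheta=\vartheta_0(y-|X|^\eps-R_1)$, where $\vartheta_0$ is smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

Take $s_j$ as above with $\Lambda=c/6$, and let $\lambda\ge1$. By \eqref{sj}, for each large $j_0$ there is $j_1$ such that $\lambda\le\sum_{j=j_0}^{j_1}s_j^{-1}\le\lambda+s_{j_0}^{-1}$. Let $\phi$ be the weight of Lemma \ref{l:pl} built with $s_{j_0},\dots,s_{j_1}$. By \eqref{prod},
\[
\phi\le|X|^{1/2}+(\lambda+1)y+\tfrac c2\,\omega(|X|).
\]
On the support of $\nabla\vartheta$ we have $y\lesssim|X|^\eps$ and $\omega(|X|)\gtrsim|X|^{1-\eps}$. So, on that set,
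\[
\phi-c\omega\le C\lambda^q-\tfrac c4\,\omega,\qquad q=\frac{1-\eps}{1-2\eps}.
\]
Each $\phi$ is $O(|X|^{1/2})$ at infinity, so by \eqref{Udec} Lemma \ref{l:pl} applies to $\vartheta U$. The potential is absorbed if $R_1$ is large. As $j_0\to\infty$, we have $\phi\to|X|^{1/2}+\lambda y$ pointwise. Fatou's lemma gives
\[
\int|X|^{-5/2}e^{2\lambda y}(\vartheta U)^2\le e^{C\lambda^q}\quad\text{for all }\lambda\ge1 .
\]
Let $m_k$ be the quadratic mean of $U$ on $B(2^ke,2^{k-1})$. Optimizing in $\lambda$, we get $m_k\le\exp(-c_\eps2^{k(1-\eps)/\eps})$ for large $k$.

On the other hand, $U$ is bounded near infinity in the cone $\{y>|X|/4\}$, and $|\Delta U|\le M|X|^{-2}|U|$ is invariant under dilations. The three balls inequality (see \cite{GL}) therefore gives $m_k\le Cm_{k+1}^\theta$ for all $k\ge k_0$. Here $k_0$, $C$ and $\theta\in(0,1)$ do not depend on $k$ or $\eps$. Thus $m_{k_0}\le C'm_k^{\theta^{k-k_0}}$. Choose $\eps$ with $2^{(1-\eps)/\eps}\theta>1$ and let $k\to\infty$. We find $m_{k_0}=0$.

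By interior unique continuation, $u\equiv0$ in $\Omega_+$. The same proof applies to $\Omega_-$.
\end{proof}

\section{The blow-up argument}\label{s:blow}

Once infinite order is excluded, compactness can replace the monotonicity of the frequency. The first step below follows \cite[Section 2]{KL}.

\begin{proof}[Proof of Theorem \ref{t:asym}]
Let $m_u(r)^2=r^{-N-1}\int_{B_r}u^2$, which is positive by Theorem \ref{t:sucp}. Set $u_r=u(r\,\cdot)/m_u(r)$ and $d(r)=\log_2(m_u(r)/m_u(r/2))$.

\emph{Step 1: homogeneous limits.} Suppose that $r_i\to0$ and that multiples $v_i$ of $u(r_i\,\cdot)$ are bounded in $L^2(B_R)$. For $\eta\in C_c^\infty(B_R)$,
\[
\int\eta^2|\nabla v_i|^2=\frac12\int v_i^2\Delta(\eta^2)+\int r_i^2f(r_ix)\eta^2v_i^2 .
\]
By Hardy's inequality and $\xi_f(0^+)=0$, the $v_i$ are bounded in $H^1_{\rm loc}(B_R)$. A weak limit $U$ is harmonic off $\Gamma_0$. It vanishes on $\Gamma_0$, because $U/D\in L^2_{\rm loc}$ by Lemma \ref{l:hardy}. So $U$ satisfies the same identity with $f=0$, and the convergence is strong in $H^1_{\rm loc}(B_R)$.

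Expanding in eigenfunctions, we have $m_U(r)^2=\sum_{k\ge1}c_kr^k$ with $c_k\ge0$. If $U\ne0$, then $\log m_U$ is convex in $\log r$, and strictly convex unless $U$ is homogeneous.

Let $s\notin\frac12\Z$. We claim that, for small $r$, $d(r)\le s$ implies $d(r/2)\le s$. Otherwise some limit satisfies $m_U(1)\le2^s$, $m_U(\frac12)=1$ and $m_U(\frac14)\le2^{-s}$. It is then homogeneous of degree $s$, which is impossible.

Hence $d(2^{-j})$ has a limit, which is finite by Theorem \ref{t:sucp}. It follows that $\{u_{2^{-j}}\}$ is precompact in $H^1_{\rm loc}(\R^{N+1})$. Its limit points are non-zero and homogeneous of one fixed degree $k/2$.

\emph{Step 2: convergence.} Let $Y_1,\dots,Y_n$ be a basis of the homogeneous solutions of degree $k/2$ of the model problem. Let $Y=(Y_1,\dots,Y_n)$ and $Y^*=|x|^{1-N-k}Y$. Fix a radial $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. With the Laplacian taken pointwise off $\Gamma_0$, define
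\[
\mathcal L(v)=\int v\,\Delta(\eta Y^*)\,dx,\qquad \mathbf c(r)=r^{-k/2}\mathcal L(u(r\,\cdot)).
\]
A computation in polar coordinates gives $\mathcal L(Y_i)=(N-1+k)\int_{\sfera^N}Y_iY$. Thus $\mathcal L$ is injective on the span of the $Y_i$. By Step 1, $|\mathbf c(r)|\asymp r^{-k/2}m_u(r)$ for small dyadic $r$.

By scaling,
\[
\mathbf c(r)-\mathbf c(r/2)=r^{-k/2}m_u(r)\int u_r\Delta Z,\qquad Z=(\eta-\eta(2\,\cdot))Y^* .
\]
Let $\beta=h(r)/r$ and $\chi=\min\{1,(D/\beta-2)_+\}$. Then
\[
\int u_r\Delta Z=\int(1-\chi)u_r\Delta Z+\int\nabla\chi\cdot(Z\nabla u_r-u_r\nabla Z)-\int\nabla u_r\cdot\nabla(\chi Z).
\]
By the equation, the last term is $O(\xi_f(r))$. By the form \eqref{eig} of the eigenfunctions, $|Z|/D+|\nabla Z|+|\Delta Z|\lesssim\rho^{-1/2}$. The $L^2$ norm of $\rho^{-1/2}$ on $B_1\cap\{D\le3\beta\}$ is $O(\beta^{1/4})$. Also, $\nabla u_r$ and $u_r/(D+\beta)$ are bounded in $L^2(B_1)$, by Step 1 and Lemma \ref{l:hardy}. Therefore
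\[
|\mathbf c(r)-\mathbf c(r/2)|\lesssim\big(\xi_f(r)+(h(r)/r)^{1/4}\big)|\mathbf c(r)| .
\]
The factors on the right are summable over dyadic $r$, so $\mathbf c(2^{-j})$ has a finite non-zero limit. Hence $2^{jk/2}u(2^{-j}\cdot)$ is precompact in $H^1_{\rm loc}(\R^{N+1})$ and has exactly one limit point, which is non-zero. As this limit is homogeneous, the convergence extends to all $\lambda\to0^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lin}]
Let $x$ be one of the points in question. Theorem \ref{t:asym} applies at $x$ with $\ell$ constant. On the tangent half-space the blow-up is a homogeneous harmonic polynomial $P_x\ne0$. Its degree is at least $2$, because $\partial_\nu u(x)=0$. Since $|u|$, extended by zero, is subharmonic near $x$, the point belongs to one of the countably many sets
\[
E_{n,m}=\{x:\ \deg P_x=n,\ \ |u(z)|\le m|z-x|^n\text{ for }|z-x|<1/m\},\qquad n\ge2 .
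\]
Suppose that $x_i\to x$ in $E_{n,m}$ and $(x_i-x)/|x_i-x|\to v$. Then $v$ lies in the tangent hyperplane, and $|P_x(z)|\le m|z-v|^n$ on the half-space. So $P_x$ vanishes to order $n$ at $v$, and is therefore invariant under translations along $v$.

Such directions form a subspace of dimension at most $N-1$, since a harmonic function of one variable is affine. The cone criterion \cite[Lemma 15.13]{Mattila} shows that $E_{n,m}$ is countably $(N-1)$-rectifiable.
\end{proof}

\section{Sharpness of the integral condition}\label{s:sharp}

We now assume that \eqref{DC} fails, and use the notation of Section \ref{s:uc}. As $\ell$ is unbounded, we may enlarge $R_0$ so that $H\ge20$ and $|H'|\le\frac1{10}$.

In $\{y>0\}$ our solution will be the Poisson integral of a function all of whose moments vanish. This function is supported on small apertures around the points of $\Z^N$. The apertures are fed from below by two chambers, which carry harmonic functions of opposite signs.

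Let $I_1$ be the open $\frac12$-neighbourhood of the odd integers, and $I_2$ that of $\{\pm m^2:m\ge1\}$. Writing $H=H(|x|)$, we define the chambers
\begin{align*}
T_-&=\{-H<y<-H/2\}\cup\{x_1\in I_1,\ -1<y<0\}\cup\{x_1\in I_1,\ x_2\in I_2,\ -H<y<0\},\\
T_+&=\{-H/2<y<0\}\setminus\overline{T_-} .
\end{align*}
Thus $T_-$ is a deep slab, joined by sparse vertical shafts to ducts running under $\{y=0\}$. Both chambers are connected and regular for the Dirichlet problem.

We identify $j\in\Z^N$ with $(j,0)$ and give it the sign $(-1)^{j_1}$. The lower half of $B(j,\frac12)$ lies in the chamber of that sign. Let $u_+$ and $u_-$ be the Green functions of $T_+$ and $T_-$ with poles $(0,-H(0)/4)$ and $(0,-3H(0)/4)$, extended by zero. Put $\gamma_j=u_\pm(j,-\frac14)$, with the sign of $j$. By the boundary Harnack inequality,
\begin{equation}\label{bh}
u_\pm\asymp\gamma_j|y|\quad\text{in the lower half of }B(j,\tfrac25).
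\end{equation}

\begin{lem}\label{l:ch}
There are $c,C_1>0$ such that $u_\pm(X)\lesssim e^{-c\omega(|X|)}$ for large $|X|$, and $\gamma_j\gtrsim e^{-C_1\omega(|j|)}$ for all $j$.
\end{lem}

\begin{proof}
Near infinity $u_\pm$ is bounded and subharmonic. For a suitable $C$, its support fills less than half of each ball $B(X,CH(|X|))$. Iterating the mean value inequality gives the upper bound.

For the lower bound, by Harnack's inequality it suffices to join the pole to $(j,-\frac14)$ by a path with $\int ds/\dist(\cdot,\partial T_\pm)\lesssim\omega(R)$, where $R=2+|j|$. We call this integral the cost of the path. Note that $\int_0^R ds/H(s)\lesssim\omega(R)$ and $H(R)+R^{1/2}\log R\lesssim\omega(R)$.

In $T_-$, move radially on $\{y=-3H/4\}$ to the shaft of the duct of $j$ nearest to $j$. Then go up the shaft and along the duct. The three costs are $O(\omega(R))$, $O(H(R))$ and $O(R^{1/2})$.

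In $T_+$, move on $\{y=-H/4\}$. There the distance to $\partial T_+$ is at least $c\min\{H,1+\dist(x_2,I_2)\}$, provided that $x_1$ is an even integer or $\dist(x_2,I_2)\ge1$. Let $m=\lceil R^{1/2}\rceil$. First increase $x_2$ from $0$ to $m^2+m$. Next change the other horizontal coordinates to those of $j$. Then change $x_2$ to $j_2$. Each of these moves costs $O(\omega(R)+R^{1/2}\log R)$. The final vertical segment costs $O(H(R))$.
\end{proof}

For $0<a\le\frac18$, let $\Delta_j=\{x\in\R^N:|x-j|\le a\}$. Let $\Pi$ be the set of families $\pi=(\pi_j)$, where $\pi_j$ is a probability measure on $\Delta_j$. It is convex, and compact in the product of the weak topologies.

\begin{lem}\label{l:mass}
For each $\Lambda\ge1$ there are $a\in(0,\frac18]$ and continuous functions $m_j:\Pi\to\R$ such that $(-1)^{j_1}m_j(\pi)\asymp e^{-\Lambda\omega(|j|)}$, uniformly in $j$ and $\pi$, and all moments of $\sum_jm_j(\pi)\pi_j$ vanish.
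\end{lem}

\begin{proof}
We start from Ingham's construction \cite{Ingham}. Define $s_k$ by $2\Lambda\omega(s_k)=k$. By \eqref{sj} we can choose $k_0$ with $\sum_{k\ge k_0}3/s_k\le1/(4\sqrt N)$. Set
\[
K_0(t)=\prod_{k\ge k_0}\frac{\sin(3t/s_k)}{3t/s_k},\qquad K(x)=\prod_{l=1}^NK_0(x_l)\int_{|\xi|<3/4}e^{ix\cdot\xi}\frac{d\xi}{(2\pi)^N} .
\]
Counting the factors with $s_k\le|t|$ shows that $|K_0(t)|\lesssim e^{-2\Lambda\omega(|t|)}$ for $|\operatorname{Im}t|\le1$. Hence $|K|+|\nabla K|\lesssim e^{-2\Lambda\omega(|x|)}$. Moreover $K$ is real, $K(0)>0$, $\hat K=1$ for $|\xi|\le\frac12$, and $\hat K=0$ for $|\xi|\ge1$.

By subadditivity,
\[
g_j:=\sum_{k\in\Z^N}K(j-k)^2e^{-\Lambda\omega(|k|)}\asymp e^{-\Lambda\omega(|j|)}.
\]
The Fourier transform of $K^2$ is supported in $\{|\xi|\le2\}$. By Poisson summation, that of $\sum_j(-1)^{j_1}g_j\delta_j$ vanishes for $|\xi|\le\frac12$. We define the $m_j$ by
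\begin{equation}\label{meq}
m_j=(-1)^{j_1}g_j-(K*\nu)(j),\qquad\nu=\sum_km_k(\pi_k-\delta_k).
\end{equation}
For the norm $\sup_j|m_j|/g_j$, the linear map $m\mapsto(K*\nu)|_{\Z^N}$ has norm $O(a)$. We fix $a$ so that this norm is at most $\frac13$. The Neumann series then gives a solution with $|m_j-(-1)^{j_1}g_j|\le g_j/2$, and each $m_j$ is continuous in $\pi$.

Again by Poisson summation, $\sum_j(K*\nu)(j)\delta_j$ and $\nu$ have the same Fourier transform for $|\xi|\le\frac12$. So, by \eqref{meq}, the transform of $\sum_jm_j\pi_j=\sum_jm_j\delta_j+\nu$ vanishes there.
\end{proof}

For $\eps>0$ put $\mu_j=\eps m_j(\pi)\pi_j$ and $\mu=\sum_j\mu_j$. Let $P^\pm$ denote the Poisson integral in $\{\pm y>0\}$. From now on, implicit constants may depend on $\Lambda$, but not on $\eps$, $\pi$ or $j$.

\begin{lem}\label{l:far}
Let $X=(x,y)$ with $y\ge0$. Put $\mu^X=\mu-\mu_j$ if $X\in B(j,\frac14)$ for some $j$, and $\mu^X=\mu$ otherwise. There is an absolute constant $c_1>0$ such that
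\[
|P^+\mu^X(X)|+|\partial_yP^+\mu^X(X)|\lesssim\eps e^{-c_1\Lambda\omega(|X|)} .
\]
\end{lem}

\begin{proof}
Let $k(z)$, $z\in\R^N$, be the Poisson kernel at $X$ or its $y$-derivative. It is uniformly bounded on the support of $\mu^X$, so we may assume $R=|X|\ge1$. Then $k$ is holomorphic and uniformly bounded in the complex ball $\{|z|<R/4\}$.

Let $k_n$ be the sum of its Taylor terms of degree less than $n$. By Cauchy's estimates, $|k-k_n|\lesssim(8|z|/R)^n$ for $|z|\le R/8$, and $|k_n|\lesssim(8|z|/R)^n$ for $|z|\ge R/8$. The measure $\mu-\mu^X$ is supported in the second region, and $\int k_n\,d\mu=0$. Therefore
\[
\Big|\int k\,d\mu^X\Big|\lesssim\int\Big(\frac{8|z|}R\Big)^nd|\mu|\lesssim\eps\sup_{s>0}\Big(\frac{8s}R\Big)^ne^{-\Lambda\omega(s)/2}.
\]
If $\log(8s/R)\le-1$, the last expression under the supremum is at most $e^{-n}$. Otherwise \eqref{om} gives $\omega(s)\ge2c_1\omega(R)(2+\log(8s/R))$, with $c_1$ absolute. It remains to take $n=\lfloor c_1\Lambda\omega(R)\rfloor$.
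\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Fix $\Lambda\ge1+C_1$ with $c_1\Lambda\ge C_1$. Then $\sum_j|m_j|/\gamma_j\lesssim1$ by Lemma \ref{l:ch}.

\emph{Step 1: the matching condition.} Let $P_T$ be the Poisson integral in $T_+\cup T_-$. By monotonicity of Green functions, its kernel at points of $\Delta_j$ is bounded by that of $P^-$. On the lower half of $\partial B(j,\frac14)$ this kernel is thus $O(|y|)$. By \eqref{bh} and the maximum principle,
\begin{equation}\label{PT}
|P_T\mu_j|\lesssim\eps\,\frac{|m_j|}{\gamma_j}\,u_\pm\quad\text{outside }B(j,\tfrac14).
\end{equation}
Define $V=P^+\mu$ in $\{y>0\}$, and $V=u_+-u_-+P_T\mu$ in $T_+\cup T_-$. On $\Delta_j\times\{0\}$ let
\[
F_j=\partial_yP^+(\mu-\mu_j)-\partial_y\big(u_+-u_-+P_T\mu-P^-\mu_j\big).
\]
The $y$-derivatives of $V$ from above and from below agree on an open subset of $\Delta_j$ exactly when $2(-\Delta)^{1/2}\mu_j=F_j$ there.

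The function $P_T\mu-P^-\mu_j$ is harmonic in the lower half of $B(j,\frac25)$ and vanishes on its flat side. By \eqref{PT} it is $O(\eps\gamma_j)$ on the curved side. Together with Lemma \ref{l:far} and \eqref{bh}, this shows that $F_j$ is smooth and that, for $\eps$ small,
\begin{equation}\label{F}
(-1)^{j_1}F_j\asymp\gamma_j\quad\text{on }\Delta_j .
\end{equation}
By dominated convergence and interior estimates after odd reflection, $\pi\mapsto F_j\in C(\Delta_j)$ is continuous.

\emph{Step 2: the apertures.} For $0<s\le a$, let $v_{j,s}$ solve
\[
2(-\Delta)^{1/2}v=F_j\ \text{ in }\{|x-j|<s\},\qquad v=0\ \text{ elsewhere}.
\]
It is continuous in $\R^N$ and smooth in the disc. The function $(s^2-|x-j|^2)_+^{1/2}$ has positive constant half-Laplacian in the disc, and the constant depends only on $N$ \cite{Getoor}. By comparison and duality,
\[
0\le(-1)^{j_1}v_{j,s}\lesssim\gamma_j,\qquad\int v_{j,s}\,dx=c_N\int F_j\,(s^2-|x-j|^2)_+^{1/2}\,dx .
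\]
By \eqref{F}, the modulus of this integral is continuous and strictly increasing in $s$, and is comparable to $\gamma_js^{N+1}$. We fix $\eps$ so small that, for every $j$ and $\pi$, there is a unique $r_j\in(0,a)$ with $\int v_{j,r_j}\,dx=\eps m_j$.

Set $\pi_j'=v_{j,r_j}\,dx/(\eps m_j)$. The map $\pi\mapsto\pi'$ is continuous from $\Pi$ to $\Pi$. By the Schauder--Tychonoff theorem it has a fixed point, for which $\mu_j=v_{j,r_j}\,dx$ for all $j$.

\emph{Step 3: conclusion.} At the fixed point, consider the domain
\[
\tilde\Omega=\{y>0\}\cup T_+\cup T_-\cup\bigcup_j\{(x,0):|x-j|<r_j\}.
\]
The values and the normal derivatives of $V$ match across each aperture. Hence $V$ is harmonic in $\tilde\Omega$ except at the two poles, and it vanishes continuously on $\partial\tilde\Omega$. It is not identically zero in $\{y>0\}$, since $\mu\ne0$.

In $B(j,\frac14)$ the Poisson integrals of $\mu_j$ are $O(\gamma_j)$. With Lemmas \ref{l:ch} and \ref{l:far} and \eqref{PT}, this gives $|V(X)|\lesssim e^{-c\omega(|X|)}$ near infinity.

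Finally, $\{y>0\}\subset\tilde\Omega\subset\{y>-H(|X|)\}$. Let $u$ be the Kelvin transform of $V$. For $\hat R$ small, intersect the inverted domain with $B_{\hat R}$, and let $\Omega$ be the component containing the upper half-ball. Then $\Omega$ and $u$ have the required properties.
\end{proof}

\appendix
\section{The first angular mode}

The mode $\sin(\varphi/2)$ is not controlled by the multiplier in Step 3 of Proposition \ref{p:res}. For it we use a spherical analogue of an estimate of Kato and Yajima \cite{KY}.

\begin{lem}\label{l:ode}
In case (E), let $1\le|\sigma|\le\tau$. Let $z_1$ be of the form \eqref{eig} with $j=1$, and let $g_1=(L-\zeta^2)z_1$. Then $\|z_1/\rho\|\lesssim\|\rho g_1\|$.
\end{lem}

\begin{proof}
Put $\rho=\sin s$ with $0<s<\pi/2$. By orthogonality we may assume that
\[
z_1=(\sin s)^{-1/2}(\cos s)^{-(N-2)/2}Z(s)\sin(\varphi/2)\,Y(x'/|x'|),
\]
where $Y$ is a spherical harmonic of degree $l$ on $\sfera^{N-2}$, with $l\in\{0,1\}$ if $N=2$. Let $G$ correspond to $g_1$ in the same way. Then $Z$ is smooth at $0$, $Z(0)=0$, and
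\[
-Z''+qZ-\zeta^2Z=G,\qquad q=\frac\kappa{\cos^2s},\qquad\kappa=\Big(l+\frac{N-3}2\Big)^2-\frac14 .
\]
Let $A=\int|G||Z|\,ds\le\|sG\|\|Z/s\|$. It suffices to show that $\|Z/s\|^2\lesssim A+\|sG\|^2$.

Set $\gamma=2\tau|\sigma|\ge2\tau$ and $E=\operatorname{Re}\zeta^2-\kappa$. The imaginary part of $\int g_1\bar z_1$ gives the first inequality below. For the second, test the equation with $\bar Z$ times the square of a cut-off vanishing near $\pi/2$, and use $\kappa\ge-\frac14$:
\begin{equation}\label{A1}
\gamma\|Z\|^2\le A,\qquad\int_0^{\pi/4}|Z'|^2\lesssim\Big(1+\frac{E_+}\gamma\Big)A .
\end{equation}
If $E\le2\gamma$, Hardy's inequality concludes the proof.

Otherwise write $E=\eta^2$, so that $4\tau\le\eta^2\le\tau^2$ and $|\kappa|\le\tau^2$. Let $s_0=\eta/(4\tau)$ and $s_1=1/(2\eta)\le s_0/2$. On $(0,s_0)$ we have $|q-\kappa|\le\eta^2/4$ and $|q'|\lesssim\tau\eta$. There
\begin{gather*}
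\mathcal H:=|Z'|^2+(\operatorname{Re}\zeta^2-q)|Z|^2\asymp|Z'|^2+\eta^2|Z|^2,\\
|\mathcal H'|\lesssim\tau\eta|Z|^2+\gamma|Z||Z'|+|G||Z'| .
\end{gather*}
By \eqref{A1}, the mean of $\mathcal H$ over $(s_0/2,s_0)$ is $O(\eta A)$. So are the integrals over $(0,s_0)$ of the first two terms in the bound for $|\mathcal H'|$. Let $\mathcal H_*=\max_{[s_1,s_0]}\mathcal H$. The integral of the third term over $(s_1,s_0)$ is at most $(\mathcal H_*/s_1)^{1/2}\|sG\|$. Hence
\[
\mathcal H_*\lesssim\eta\,(A+\|sG\|^2).
\]

It follows that
\[
\int_{s_1}^{s_0}\frac{|Z|^2}{s^2}\lesssim\frac{\mathcal H_*}\eta,\qquad\int_{s_0}^{\pi/2}\frac{|Z|^2}{s^2}\le\frac A{\gamma s_0^2}\lesssim A .
\]
On $(0,s_1)$ we test the equation with $\bar Z$ and use $\int_0^{s_1}|Z|^2\le s_1^2\int_0^{s_1}|Z'|^2$. Since $\frac54\eta^2s_1^2<1$, we obtain
\[
\int_0^{s_1}\frac{|Z|^2}{s^2}\le4\int_0^{s_1}|Z'|^2\lesssim|Z(s_1)||Z'(s_1)|+A\lesssim\frac{\mathcal H_*}\eta+A .
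\]
Adding the three estimates proves the lemma.
\end{proof}

\end{document}
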